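\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\allowdisplaybreaks[4]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Qab}{\mathbb{Q}^{\mathrm{ab}}}
\newcommand{\ep}{\varepsilon}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\T}{\mathrm{T}}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}
\title{Differential Transcendence of Nahm Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Calegari, Garoufalidis and Zagier proved that the Bloch class of a modular Nahm sum is torsion. We prove that the same conclusion holds, in every rank, whenever the sum satisfies an algebraic differential equation. More precisely, the asymptotic series of a Nahm sum at $q=1$ is either differentially transcendental or a rational function of a root of $q$ with cyclotomic coefficients, and in the second case the Bloch class is torsion. It follows that a Nahm sum satisfies no algebraic differential equation when the eigenvalues of its matrix are large in terms of the rank.
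\end{abstract}

\maketitle

\section{Introduction and Main Results}
For $|q|<1$ and $n\in\Z_{\ge0}\cup\{\infty\}$ put $(a;q)_n=\prod_{0\le k<n}(1-aq^k)$. By the Rogers--Ramanujan identities, the series
\[
\sum_{n\ge0}\frac{q^{n^2+bn}}{(q;q)_n}=\frac1{(q^{1+b};q^5)_\infty(q^{4-b};q^5)_\infty}\qquad(b=0,1)
\]
are modular functions of $\tau$, where $q=e^{2\pi i\tau}$, up to a power of $q$. Nahm \cite{Nahm} asked how far this extends to the sums
\[
f_{A,B,C}(q)=\sum_{n\in\Z_{\ge0}^r}\frac{q^{\frac12n^\T An+n^\T B+C}}{(q;q)_{n_1}\cdots(q;q)_{n_r}},
\]
where $A$ is a positive definite symmetric rational matrix, $B\in\Q^r$ and $C\in\Q$.

Zagier \cite{Zagier} solved this problem in rank one and found many candidates in ranks two and three. For a recent classification in rank two, see \cite{HB}. Vertex algebras supply examples of every rank. For instance, Calinescu, Milas and Penn \cite{CMP} predicted that the sum attached to the tadpole Cartan matrix $T_r$ with $B=0$ is modular. Milas and Wang \cite{MW} proved this for $r=3$ and conjectured a Wronskian formula for all $r$, which Chern, Tran and Wakhare \cite{CTW} have since established.

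The general obstruction to modularity is arithmetic. The equations
\begin{equation}\label{nahm-eq}
1-z_i=\prod_{j=1}^r z_j^{A_{ij}}\qquad(1\le i\le r)
\end{equation}
have exactly one solution in $(0,1)^r$. It defines an element $\xi_A=[z_1]+\dots+[z_r]$ in the Bloch group of a number field. Calegari, Garoufalidis and Zagier \cite{CGZ} proved Nahm's conjecture that $\xi_A$ is torsion if $f_{A,B,C}$ is modular. A second obstruction, the one used in \cite{Zagier,VZ,MW}, comes from the expansion
\begin{equation}\label{asymp}
f_{A,B,0}(e^{-\ep})\sim e^{\Lambda/\ep}\,\Phi_{A,B}(\ep)\qquad(\ep\to0^+),
\end{equation}
in which $\Lambda>0$ and $\Phi_{A,B}\in\Qb[[\ep]]$. Modularity forces $e^{-C\ep}\Phi_{A,B}(\ep)$ to be constant.

A non-modular sum can nevertheless be built from modular forms. Thus $f_{2,2,0}=(f_{2,0,0}-f_{2,1,0})/q$ is not modular. Also, for characters of quasi-lisse vertex algebras the basic property is a modular linear differential equation \cite{AK}. We therefore ask which Nahm sums satisfy any differential equation at all.

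Let $\theta=q\,d/dq$. A function or formal series $f$ is \emph{differentially algebraic} (D-algebraic) if $P(f,\theta f,\dots,\theta^Jf)=0$ for some nonzero polynomial $P$ with constant coefficients. Otherwise it is \emph{differentially transcendental}. Equivalently, $f$ is D-algebraic if it and its derivatives generate a field of finite transcendence degree. So the notion does not change if $P$ may have D-algebraic coefficients. Examples are $\tau$, the powers of $q$, modular and quasimodular forms on subgroups of finite index, solutions of modular differential equations, and all algebraic combinations of these.

Our main result extends the theorem of \cite{CGZ} to this whole class. Let $\Qab$ be the field generated by all roots of unity.

\begin{theorem}\label{main}
Suppose that $f_{A,B,C}$ is D-algebraic. Then
\begin{enumerate}
\item $\xi_A$ is torsion;
\item $\Phi_{A,B}(\ep)=R(e^{-\ep/N})$ for some integer $N\ge1$ and some $R\in\Qab(x)$.
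\end{enumerate}
In particular, if $\xi_A$ is not torsion, then $f_{A,B,C}$ is differentially transcendental for all $B$ and $C$.
\end{theorem}

This follows from a dichotomy for the formal series alone.

\begin{theorem}\label{formal}
Either $\Phi_{A,B}$ is differentially transcendental, or it lies in $\Qab(e^{-\ep/N})$ for some $N$. In the second case $\xi_A$ is torsion.
\end{theorem}

For example, the second obstruction above contains the first: if $e^{-C\ep}\Phi_{A,B}$ is constant, then $\xi_A$ is torsion, whether or not the sum is modular. We also obtain the following.

\begin{corollary}\label{large}
For each $r$ there is a constant $c(r)$ with this property. If all eigenvalues of $A$ exceed $c(r)$, then $f_{A,B,C}$ is differentially transcendental for all $B$ and $C$.
\end{corollary}

The known theorems on differential transcendence of solutions of $q$-difference equations, such as \cite{HS,ADH}, concern an auxiliary variable and keep $q$ fixed. Here $q$ is the only variable, and the difference equation we use is a $p$-adic Frobenius equation. It was discovered by Garoufalidis, Scholze, Wheeler and Zagier \cite{GSWZ} in their work on the Habiro ring of a number field. We show that a differential equation forces the polar term of the Frobenius equation to vanish. The expansions at different roots of unity then become $p$-adic re-expansions of one another, and an auxiliary function argument involving many primes proves that they are algebraic. The torsion statement is finally deduced from the injectivity theorem of \cite{CGZ}.

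In Section \ref{sec-exp} we construct the expansions at roots of unity. Section \ref{sec-proofs} contains the proofs of Theorems \ref{main} and \ref{formal}. In Section \ref{sec-general} we prove Corollary \ref{large}, return to the tadpole sums, and state a conjecture.

\section{Expansions at roots of unity}\label{sec-exp}
Expansions of Nahm sums at roots of unity were obtained in \cite{GZ}, and versions with a deformation parameter appear in \cite{GSWZ}. We derive them in the form needed here.

Put $Q(n)=\frac12n^\T An+n^\T B$, and fix an even $d>0$ such that $dA/2$ and $dB$ are integral. Let $\zeta$ be a root of unity of order $m$ prime to $d$. For $a\in\Z[1/d]$ we define $\zeta^a$ by reducing $a$ modulo $m$. We write
\[
q^a=\zeta^ae^{-a\ep}=\zeta^a(1+X)^a,\qquad \theta=-\frac{d}{d\ep}=(1+X)\frac d{dX},
\]
and identify power series in $\ep$ with power series in $X$. For $t=(t_1,\dots,t_r)$ let
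\[
F(t;q)=\sum_{n\in\Z_{\ge0}^r}\frac{q^{Q(n)}\,t_1^{n_1}\cdots t_r^{n_r}}{(q;q)_{n_1}\cdots(q;q)_{n_r}}.
\]

Consider the following equations for $\bs=(s_1,\dots,s_r,\gamma)$, where $z_i^a$ stands for $s_i^{da}$:
\begin{equation}\label{deformed}
1-z_i=t_i^m\prod_jz_j^{A_{ij}},\qquad \gamma^2=\det\big(\diag(z)+\diag(1-z)A\big).
\end{equation}
Let $\mathcal R_m$ be the quotient of $\Z[\zeta,\frac1{dm}][t,s_1^{\pm1},\dots,s_r^{\pm1},\gamma^{\pm1}]$ by these relations. The Jacobian of the first $r$ equations with respect to the $\log s_j$ is $(-d)^r\gamma^2$. Hence $\mathcal R_m$ is \'etale over $\Z[\zeta,\frac1{dm}][t]$. Let $\bs(t)$ be the power series solution with $\bs(0)=(1,\dots,1)$. By a \emph{point} we mean a solution $\bs\in(\Qb^\times)^{r+1}$ with $t=(1,\dots,1)$. The solution of \eqref{nahm-eq} in $(0,1)^r$ gives the \emph{positive point}, all of whose coordinates are positive.

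Choose $m$-th roots $u_i$ of the $s_i$ and read $z_i^{a/m}$ as $u_i^{da}$. Put $y_i=t_i\prod_jz_j^{A_{ij}/m}$, so that $y_i^m=1-z_i$. For $k\in(\Z/m)^r$ define
\[
\omega_k=\frac1{m^r}\sum_{j\in(\Z/m)^r}\zeta^{Q(j)-k\cdot j},\qquad \pi_k=\prod_i\frac{(y_i;\zeta)_{k_i}}{z_i^{k_i/m}},\qquad D_\zeta(Y)=\prod_{a=1}^{m-1}(1-\zeta^aY)^a.
\]
Since $D_\zeta(\zeta Y)=D_\zeta(Y)(1-Y)^m/(1-Y^m)$, we have
\begin{equation}\label{D-shift}
\prod_iD_\zeta(\zeta^{k_i}y_i)=\pi_k^m\prod_iD_\zeta(y_i).
\end{equation}
Finally, let $V=\sum_i\Li_2(1-z_i)+\frac12\sum_{i,j}A_{ij}\log z_i\log z_j$. Along $\bs(t)$ this is a series $V(t^m)$, where $V(t)\in\Q[[t]]$ does not depend on $m$.

\begin{lemma}\label{lem-exp}
There is a series $I(Y;\ep)=1+\sum_{j\ge1}I_j(Y)\ep^j$ such that, with
\begin{equation}\label{Phi}
\Phi_\zeta(t;\ep)=\frac1\gamma\prod_iz_i^{B_i/m}D_\zeta(y_i)^{1/m}\sum_{k\in(\Z/m)^r}\omega_k\pi_k\,I(\zeta^{k_1}y_1,\dots,\zeta^{k_r}y_r;\ep),
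\end{equation}
the following statements hold.
\begin{enumerate}
\item $I_j$ is a polynomial over $\Q$ of degree $O_j(1)$ in $z_i^{\pm1}$, $\gamma^{-2}$ and the $(1-\zeta^aY_i)^{-1}$. The common denominator of its coefficients and the sum of their absolute values are at most $(2m)^{O_j(1)}$. The coefficients of $I_1$ lie in $\Z[\frac1{6dm}]$.
\item For $\bs=\bs(t)$, with all roots equal to $1$ at $t=0$, we have
\begin{equation}\label{F-Phi}
F(t;\zeta e^{-\ep})=\exp\Big(\frac{V(t^m)}{m^2\ep}\Big)\Phi_\zeta(t;\ep)\quad\text{in }\Q(\zeta)((\ep))[[t]].
\end{equation}
\item The expansion \eqref{asymp} holds in a sector around the positive axis, where $\Lambda$ and $\Phi_{A,B}$ are the values of $V$ and $\Phi_1$ at the positive point.
\item The coefficients of $\Phi_\zeta^m$ lie in $\mathcal R_m\otimes\Q$, and its constant term lies in $\mathcal R_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
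We treat two cases together. In the first, $t$ is in a small complex polydisc and $\bs=\bs(t)$. In the second, $\zeta=1$ and $\bs$ is the positive point. In both cases $|y_i|<1$.

Let $\mathbb E$ denote integration over purely imaginary $w\in\C^r$ against the Gaussian $\exp(w^\T A^{-1}w/2\ep)$, normalized so that $\mathbb E[e^{a\cdot w}]=e^{-\ep a^\T Aa/2}$. Put $\lambda_i=\frac1m\log z_i$ and take $a=n+\lambda/\ep$. Using $\zeta^{Q(n)}=\sum_k\omega_k\zeta^{k\cdot n}$ and Euler's identity $\sum_nY^n/(q;q)_n=1/(Y;q)_\infty$, we find for small $\ep$ that
\begin{equation}\label{integral}
F(t;q)=\sum_k\omega_k\,\mathbb E\Big[e^{(\lambda\cdot w+\frac12\lambda^\T A\lambda)/\ep}\prod_i\frac1{(\zeta^{k_i}y_ie^{w_i-\ep B_i};q)_\infty}\Big].
\end{equation}
Let $\beta_j$ be the Bernoulli polynomials. In $-\log(Y;q)_\infty=\sum_{l\ge1}Y^l/(l(1-q^l))$ we write $1/(1-q^l)=\sum_{a=0}^{m-1}q^{al}/(1-e^{-ml\ep})$. This gives, uniformly on compact subsets of $|Y|<1$ and for $|\arg\ep|\le\pi/4$,
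\[
-\log(Y;q)_\infty\sim\psi(Y;\ep):=\sum_{j\ge0}\frac{(m\ep)^{j-1}}{j!}\sum_{a=0}^{m-1}\beta_j\Big(1-\frac am\Big)\Li_{2-j}(\zeta^aY).
\]
The terms $j=0$ and $j=1$ are $\Li_2(Y^m)/(m^2\ep)$ and $\frac1m\log D_\zeta(Y)-\frac12\log(1-Y^m)$.

So each integrand in \eqref{integral} is $e^{S(w)/\ep}$ times a bounded amplitude with a uniform expansion, where
\[
S(w)=\tfrac12w^\T A^{-1}w+\lambda\cdot w+\tfrac12\lambda^\T A\lambda+m^{-2}\sum_i\Li_2(y_i^me^{mw_i}).
\]
We have $S(0)=V/m^2$ and $S'(0)=0$. On the contour, $S(w)-S(0)$ is $O(|w|^2)$ and has real part at most $-c|w|^2$ for some $c>0$. The last bound holds in the first case because $y$ is small, and in the second because $y$ is positive. Laplace's method therefore applies for small $|\arg\ep|$, uniformly in $t$.

Give $w$ weight $1$ and $\ep$ weight $2$, and expand $\sum_i\psi(Y_ie^{w_i-\ep B_i};\ep)$ at $Y_i=\zeta^{k_i}y_i$. The terms of weight at most $0$ change the covariance to $-\ep(1+A\Delta)^{-1}A$, where $\Delta=\diag((1-z_i)/z_i)$. Together with the exponential in \eqref{integral}, they contribute the factor
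\[
e^{V/m^2\ep}\det(1+A\Delta)^{-1/2}\prod_iz_i^{B_i/m-1/2}D_\zeta(Y_i)^{1/m}.
\]
Define $I(Y;\ep)$ as the formal Gaussian expectation, for the new covariance, of the exponential of the terms of positive weight. Since $\gamma^2=\det(1+A\Delta)\prod z_i$, formula \eqref{D-shift} shows that the resulting expansion is $e^{V/m^2\ep}\Phi_\zeta$. This proves (3). Extracting Taylor coefficients in $t$ by Cauchy's formula proves (2).

The terms of positive weight involve $\Li_n(\zeta^aY_i)$ only for $n\le0$, and these are integer polynomials in $(1-\zeta^aY_i)^{-1}$. Only terms of weight at most $2j$ enter $I_j$, so Wick's formula gives the bounds in (1). For $j=1$ only $\beta_0,\beta_1,\beta_2$ and factorials up to $4!$ occur, which gives the last claim in (1).

For (4), note that each $1-\zeta^ay_i$ divides the unit $z_i$. It is thus enough to show that $\Phi_\zeta^m$ is invariant under $u_i\mapsto\zeta^{a_i/d}u_i$ for $a\in\Z^r$. Put $b=Aa\bmod m$. Then $y_i\mapsto\zeta^{b_i}y_i$ and $\pi_k\mapsto\zeta^{-a\cdot k}\pi_{k+b}/\pi_b$. Replacing $j$ by $j+a$ in the definition of $\omega_{k+b}$ gives $\omega_{k+b}=\zeta^{Q(a)-a^\T Aa-a\cdot k}\omega_k$. Hence the sum over $k$ in \eqref{Phi} is multiplied by $\pi_b^{-1}$ times a power of $\zeta$. Now apply \eqref{D-shift}.
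\end{proof}

For a point $\bs$, let $\Phi_{\zeta,\bs}\in\Qb[[X]]$ be the value of \eqref{Phi} at $\bs$. By (4) it is well defined up to an $m$-th root of unity, and its $m$-th power has coefficients in $\Q(\zeta,\bs)$.

\section{Proofs of Theorems \ref{main} and \ref{formal}}\label{sec-proofs}
Let $\bs_0$ be the positive point, and let $K/\Q$ be a finite Galois extension containing its coordinates. Fix a multiple $M$ of $6d\cdot\mathrm{disc}(K)$ such that these coordinates are units away from $M$. A D-algebraic series with algebraic coefficients satisfies an equation over $\Qb$, by linear algebra, and hence one over $\Z$. So this property is preserved by Galois conjugation and by embedding $\Qb$ in $\C_p$.

\subsection{Gluing the expansions}
Fix a prime $p$ and an embedding $\Qb\subset\C_p$. Let $W\subset\C_p$ be the ring of integers of the completed maximal unramified extension of $\Q_p$, and let $\sigma$ be its Frobenius automorphism. For a series $f$ with bounded coefficients and a root of unity $\eta$ of $p$-power order, define the \emph{re-expansion}
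\[
f|_\eta(X)=f\big(\eta(1+X)-1\big).
\]
This map is an injective ring homomorphism which commutes with $\theta$. It extends to quotients of such series.

\begin{prop}\label{glue}
Let $\zeta$ have order $m$ prime to $d$, let $\bs$ be a Galois conjugate of $\bs_0$, and let $p\nmid mM$. Suppose that $\Phi=\Phi_{\zeta,\bs}$ is D-algebraic and that $\Phi(0)$ is a $p$-adic unit. Then $\Phi\in W[[X]]^\times$, and for $\eta$ of order $p^\nu$ we have
\begin{equation}\label{glue-eq}
(\Phi|_\eta)^{mp^\nu}=(\Phi_{\zeta\eta,\sigma^\nu\bs})^{mp^\nu}.
\end{equation}
\end{prop}

The differential equation is used only in Step 3 of the proof, which is an argument of the type going back to H\"older (compare \cite{HS}). The other steps adapt the method of \cite{GSWZ} to rational $A$ and $B$.

\begin{proof}
Let $\varphi$ act by $\sigma$ on $W$, by $t_i\mapsto t_i^p$, and by $1+X\mapsto(1+X)^p$. Then $\varphi(q^{1/d})=q^{p/d}$, $\varphi(\ep)=p\ep$ and $\theta\varphi=p\varphi\theta$.

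\medskip\noindent
\emph{Step 1: a congruence.} We claim that
\begin{equation}\label{dwork}
G:=\log F(t;q)-\tfrac1p\log F(t^p;q^p)\in X^{-1}W[[t,X]].
\end{equation}
First let $A/2$ and $B$ be integral, with $A$ symmetric but not necessarily definite. A theorem of Kontsevich and Soibelman \cite[\S6.1]{KS} (see also \cite{GSWZ}) states that
\[
\log F=\sum_{n\ne0}\sum_{l\ge1}\frac{\Omega_n(q^l)\,t^{ln}}{l(1-q^l)}\qquad\text{with }\Omega_n\in\Z[q^{\pm1}].
\]
Then $G$ is the part of this sum with $p\nmid l$. For such $l$, the element $1-q^l$ of $W[[X]]$ is a unit if $m\nmid l$, and is $X$ times a unit if $m\mid l$. This proves \eqref{dwork} in the integral case. In general, once the classes of $A$ and $B$ modulo $m$ are fixed, each coefficient of $G$ is a polynomial in their entries. So we may approximate $A/2$ and $B$ by integers modulo $mp^j$ and let $j\to\infty$.

\medskip\noindent
\emph{Step 2: continuation to $t=1$.} Over $\overline{\mathbb F}_p$, the first $r$ equations in \eqref{deformed} define a Kummer cover of an open subset of the $s$-torus. This cover is irreducible, because $t_i^m$ has a simple zero along $s_i=1$, where the other $t_j^m$ are units. Hence the smooth variety $\mathrm{Spec}(\mathcal R_m\otimes\overline{\mathbb F}_p)$ is either irreducible or has two components, exchanged by $\gamma\mapsto-\gamma$. Changing the sign of $\gamma$ only changes the sign of \eqref{Phi}. We may therefore assume that the reduction of $\bs$ lies on the component through $(0,\bs(0))$.

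Let $\Pi\in\mathcal R_m$ be the constant term of $\Phi_\zeta^m$. Let $\mathcal S$ be the factor of the $p$-adic completion of $\mathcal R_m[1/\Pi]\otimes_{\Z[\zeta]}W$ which belongs to this component. By irreducibility, expansion along $\bs(t)$ embeds $\mathcal S/p$ in $\overline{\mathbb F}_p[[t]]$. Thus $\mathcal S$ is a $p$-adically closed subring of $W[[t]]$, and
\begin{equation}\label{sat}
\mathcal S[1/p]\cap W[[t]]=\mathcal S.
\end{equation}
The point $\bs$ defines a homomorphism $\mathrm{ev}\colon\mathcal S\to W$ with $t_i\mapsto1$. The unique lifting property of \'etale algebras shows that $\varphi$ preserves $\mathcal S$ and that $\mathrm{ev}\circ\varphi=\sigma\circ\mathrm{ev}$.

By \eqref{F-Phi}, there is $\kappa(t)\in\Q[[t]]$ such that
\[
G=\frac{\kappa(t)}\ep+\frac1{mp}\log\frac{\Pi^p}{\varphi\Pi}+\frac1m\Big(1-\frac\varphi p\Big)\log\frac{\Phi_\zeta^m}\Pi.
\]
The second term lies in $\mathcal S$ and the third in $X\mathcal S[1/p][[X]]$. So $\kappa(t)\in W[[t]]$ by \eqref{dwork}. Write $1/\ep=\sum c_kX^k$. The $c_k$ are $p$-adically unbounded, since $\log(1+X)/X$ has zeros in the open unit disc. By \eqref{dwork}, there are $b_k\in\mathcal S[1/p]$ with $c_k\kappa(t)-b_k\in W[[t]]$. Along a sequence with $|c_k|\to\infty$, the elements $b_k/c_k$ lie in $\mathcal S$ by \eqref{sat} and tend to $\kappa(t)$. Hence $\kappa(t)\in\mathcal S$, and \eqref{sat} gives $G\in X^{-1}\mathcal S[[X]]$.

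Put $\Psi=\Phi/\Phi(0)$ and apply $\mathrm{ev}$. We obtain $\kappa,c\in W$ with
\begin{equation}\label{frob}
g:=\mathrm{ev}(G)=\frac\kappa\ep+c+\Big(1-\frac\varphi p\Big)\log\Psi\in X^{-1}W[[X]],\qquad e^{mpc}=\frac{\Phi(0)^{mp}}{\sigma(\Phi(0)^m)}.
\end{equation}

\medskip\noindent
\emph{Step 3: $\kappa=0$.} Let $\mathcal L$ be the fraction field of $W[[X]]$. It is stable under $\theta$ and $\varphi$, and $\varphi$ preserves its $p$-adic Gauss valuation. Put
\[
H=\log\Psi-\frac1\ep\sum_{j\ge1}p^{2j}\sigma^{-j}(\kappa),\qquad H_k=\theta^kH,\qquad g_k=\theta^k(g-c)\in\mathcal L.
\]
Then \eqref{frob} reads $H-\varphi H/p=g-c$, and so $\varphi H_k=p^{1-k}(H_k-g_k)$.

Since $H$ is D-algebraic, some nonzero $Z=\sum a_\alpha Y^\alpha\in\mathcal L[Y_0,\dots,Y_J]$ vanishes at $(H_0,\dots,H_J)$. Choose $Z$ with the smallest possible leading monomial $Y^\mu$ in the graded lexicographic order, and with $a_\mu=1$. Applying $\varphi$ gives another relation with the same leading monomial. By minimality,
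\begin{equation}\label{minimal}
\sum_\alpha p^{w(\alpha)}\varphi(a_\alpha)\prod_k(Y_k-g_k)^{\alpha_k}=p^{w(\mu)}Z,\qquad w(\alpha):=\sum_k(1-k)\alpha_k.
\end{equation}
Comparing valuations shows that $w(\alpha)=w(\mu)$ for every monomial $Y^\alpha$ of top degree in $Z$. Write $Y^\mu=Y^\beta Y_k$. Then $Y^\beta Y_j$ does not occur in $Z$ for $j\ne k$. The coefficient of $Y^\beta$ in \eqref{minimal} now shows that $b=-a_\beta/\mu_k\in\mathcal L$ satisfies
\begin{equation}\label{telescope}
b-p^{k-1}\varphi b=g_k.
\end{equation}

By Weierstrass preparation, $b$ has finitely many poles in the open unit disc. Suppose that $\kappa\ne0$. Then $g_k$ has a pole at $X=0$ and no other, so $b$ has a pole at $X=0$. Let $p^j$ be the largest order of a root of unity $\eta$ such that $b$ has a pole at $\eta-1$. Then $\varphi b$ has a pole at $\eta'-1$ for some $\eta'$ of order $p^{j+1}$. Neither $b$ nor $g_k$ has a pole there, which contradicts \eqref{telescope}.

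\medskip\noindent
\emph{Step 4: integrality.} We now have $g\in W[[X]]$, and $\Psi^p/\varphi\Psi=e^{p(g-c)}$ lies in $1+pXW[[X]]$. Write $\Psi=\sum\psi_nX^n$. Lemma \ref{lem-exp}(1) gives $\psi_1\in W$. Suppose that $n\ge2$ and that $\psi_j\in W$ for $j<n$. Modulo $pW$, the coefficient of $X^n$ in $\Psi^p/\varphi\Psi$ is $p\psi_n-p^n\sigma(\psi_n)$. So $\psi_n-p^{n-1}\sigma(\psi_n)\in W$, whence $\psi_n\in W$. Also $\Phi(0)\in W^\times$, since $\Phi(0)^m\in W^\times$ and $p\nmid m$.

\medskip\noindent
\emph{Step 5: re-expansion.} By the definition of $G$,
\[
F(t;q)^{p^\nu}=F(t^{p^\nu};q^{p^\nu})\prod_{j=0}^{\nu-1}\exp\big(p^{\nu-j}G(t^{p^j};q^{p^j})\big)
\]
in $\Q(q^{1/d})[[t]]$. Expand at $q=\zeta\eta(1+X)$, use \eqref{F-Phi} at $\zeta\eta$ and at $\zeta$, and take $m$-th powers. The factors containing $V$ cancel, and we get
\begin{equation}\label{family}
\Phi_{\zeta\eta}^{mp^\nu}=\varphi^\nu(\Phi_\zeta^m)\prod_{j=0}^{\nu-1}\exp\big(mp^{\nu-j}(\varphi^jG)|_\eta\big).
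\end{equation}
The constant term in $X$ of the $j$-th exponent lies in $p(\eta^{p^j}-1)^{-1}\mathcal S[\eta]$. Its valuation is at least $1-\frac1{p-1}>\frac1{p-1}$, so the exponential converges $p$-adically. The coefficients on the left are regular functions of $t$ and $\bs(t^{p^\nu})=\varphi^\nu\bs(t)$. Thus \eqref{family} holds in $\mathcal S[\eta,1/p][[X]]$, and we may apply $\mathrm{ev}$.

The left side becomes $(\Phi_{\zeta\eta,\sigma^\nu\bs})^{mp^\nu}$. By \eqref{frob} and Step 3 we have $e^{mpg}=\Phi^{mp}/\varphi(\Phi^m)$. Moreover $\varphi^\nu(\Phi^m)$ is unchanged by re-expansion at $\eta$. So the right side telescopes to $(\Phi|_\eta)^{mp^\nu}$.
\end{proof}

\subsection{An algebraicity criterion}
For a place $v$ of a number field $E$, let $|\cdot|_v$ extend the usual absolute value of $\Q$, and put $d_v=[E_v:\Q_v]/[E:\Q]$. Heights are absolute and logarithmic. We say that $\sum a_kX^k\in E[[X]]$ has \emph{size at most $c$} if there are numbers $R_v\ge1$, almost all equal to $1$, such that
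\[
|a_k|_v\le R_v^{k+1}\quad\text{for all }k\text{ and }v,\qquad\sum_vd_v\log R_v\le c.
\]
The next lemma is proved by a variant of the Schneider--Lang method.

\begin{lemma}\label{criterion}
Let $\rho\in E[[X]]$ have finite size. Suppose that for every large prime $p$ there are a primitive $p$-th root of unity $\eta$ and an embedding $E(\eta)\subset\C_p$ such that $\rho|_\eta$ lies in $E(\eta)[[X]]$ and has size $O(\log^2p)$. Then $\rho$ is algebraic over $E(X)$.
\end{lemma}

\begin{proof}
Suppose not, and put $e=[E:\Q]$. Fix a finite set $\mathcal P$ of large primes. They are unramified in $E$, and $\rho$ is integral at the places above them. For a large integer $L$, we look for
\[
U=\sum_{0\le i,j<L^2}u_{ij}(1+X)^i\rho^j,\qquad u_{ij}\in\Z,
\]
vanishing to order at least $L^3$ at $X=0$. This amounts to $eL^3$ linear equations in $L^4$ unknowns, with integer coefficients bounded by $\exp(O(L^3))$. Siegel's lemma gives a nonzero solution with $|u_{ij}|\le\exp(O(L^2))$. By assumption $U\ne0$.

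Let $T\ge L^3$ be the order of $U$ and $\alpha$ its leading coefficient. For $p\in\mathcal P$, define $T_p$ and $\alpha_p$ in the same way for $U|_\eta$. The coefficient of $X^k$ in $U$ is bounded at $v$ by $R_v^{k+L^2}$, with an extra factor $2^k\exp(O(L^2))$ if $v$ is archimedean. The same holds for $U|_\eta$, with the numbers $R_v$ belonging to $\rho|_\eta$.

At the given place above $p$ there are better bounds. The distinguished polynomial $C_p(X)=((1+X)^p-1)/X$ is irreducible over the completion of $E$. By Weierstrass division, $U$ is $X^TC_p(X)^{T_p}$ times an integral series. Therefore
\[
|\alpha|_p\le p^{-T_p},\qquad|\alpha_p|_p\le|\eta-1|_p^T=p^{-T/(p-1)}.
\]
The given place has $d_v\ge1/e$, both in $E$ and in $E(\eta)$. The product formula for $\alpha$ and for $\alpha_p$ yields
\begin{align*}
\sum_{p\in\mathcal P}T_p\log p&\le c_0T+O_{\mathcal P}(L^2),\\
\frac{T\log p}{p-1}&\le c_1T_p\log^2p+O_{\mathcal P}(L^2),
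\end{align*}
where $c_0$ and $c_1$ do not depend on $\mathcal P$ or $L$. Substitute the second inequality in the first, divide by $T\ge L^3$, and let $L\to\infty$. We get $\sum_{p\in\mathcal P}1/(p-1)\le c_0c_1$. Since $\mathcal P$ was arbitrary, this contradicts the divergence of $\sum1/p$.
\end{proof}

\subsection{Height estimates}
The following two lemmas will supply the bound $O(\log^2p)$.

\begin{lemma}\label{height}
Fix a point $\bs$, an integer $m$ prime to $d$, and $J\ge0$. Let $p\nmid dm$ be prime, let $\zeta'$ have order $m'=mp$, and suppose that $\Phi_{\zeta',\bs}=\sum\phi_j\ep^j$ has $\phi_0\ne0$. Then $(\phi_0:\dots:\phi_J)$ has height $O(\log^2p)$, and $\phi_0^{m'}$ has height $p^{O(1)}$.
\end{lemma}

\begin{proof}
Let $S_j$ be the coefficient of $\ep^j$ in the sum over $k$ in \eqref{Phi}. It is enough to show that $\sum_vd_v\log^+\max_{j\le J}|S_j|_v=O(\log^2p)$, since the $m'$-th power of the factor before the sum has height $p^{O(1)}$.

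The factorization $z_i=(1-\zeta'^ay_i)\sum_{l<m'}(\zeta'^ay_i)^l$ shows that
\[
|1-\zeta'^ay_i|_v^{-1}\le|z_i|_v^{-1}\max(1,|1-z_i|_v)
\]
for all $a$, with an extra factor $m'$ if $v$ is archimedean. By Lemma \ref{lem-exp}(1), the $I_j$, the $\omega_k$ and the number of terms together contribute $O(\log p)$. The factors $z_i^{-k_i/m'}$, with $0\le k_i<m'$, contribute $O(1)$. So do the factors $(y_i;\zeta')_{k_i}$ at the finite places, where they are bounded by $\max(1,|1-z_i|_v)$.

It remains to average $\max_{0\le k<m'}\log|(y;\zeta')_k|$, for $y=y_i$, over the complex embeddings. In each embedding $|y|=1+O(1/m')$. Put $y'=e^{-1/m'}y/|y|$. Replacing $y$ by $y'$ lowers the logarithm by at most
\[
\sum_{a<m'}\frac{|y-y'|}{|1-\zeta'^ay'|}=O(\log p).
\]
Furthermore,
\[
\log|(y';\zeta')_k|=-\mathrm{Re}\sum_{l\ge1}\frac{y'^l}l\sum_{a<k}\zeta'^{al}\le O(1)+\sum_{m'\nmid l}\frac{2e^{-l/m'}}{l\,|1-\zeta'^l|}.
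\]
As the embedding varies, $\zeta'^l$ is equidistributed among the primitive $n$-th roots of unity for some $n\mid mp$ with $n>1$. Their proportion among all $n$-th roots of unity is bounded below in terms of $m$. Hence the mean of $|1-\zeta'^l|^{-1}$ is $O(\log p)$. Summing over $l$ gives $O(\log^2p)$.
\end{proof}

Given $P\in\Z[Y_0,\dots,Y_J]$, put $P'=\partial P/\partial Y_J$ and $P[\rho]=P(\rho,\theta\rho,\dots,\theta^J\rho)$. We call a power series $\rho$ a \emph{regular solution} if $P[\rho]=0$ and $P'[\rho](0)\ne0$.

\begin{lemma}\label{ode}
Let $\rho\in E[[X]]$ be a regular solution, and let $h$ be the height of $(1:\rho(0):\dots:\theta^J\rho(0))$. Suppose that $\rho$ is integral at all finite places except those above a finite set $\Sigma$ of rational primes. Then $\rho$ has size $O_P\big(h+\log(2+|\Sigma|)\big)$.
\end{lemma}

\begin{proof}
Define a derivation $\partial$ of $\Z[Y_0,\dots,Y_J,Y_*]$ by
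\[
\partial Y_j=Y_{j+1}\ \ (j<J),\qquad\partial Y_J=-Y_*\sum_{j<J}Y_{j+1}\frac{\partial P}{\partial Y_j},\qquad\partial Y_*=-Y_*^2\,\partial P'.
\]
It corresponds to $\theta$ under $Y_j\mapsto\theta^j\rho$ and $Y_*\mapsto1/P'[\rho]$. Let $\mathbf y$ be the vector of constant terms of these series. Its height is $O_P(1+h)$. If $\rho=\sum a_kX^k$, then $k!\,a_k$ is the value at $\mathbf y$ of
\[
\partial(\partial-1)\cdots(\partial-k+1)Y_0.
\]
By induction, this integer polynomial has degree at most $c(k+1)$, and the absolute values of its coefficients sum to at most $c^kk!$, where $c\ge1$ depends only on $P$.

Put $N_v=\max(1,|\mathbf y|_v)$. We may take $R_v=cN_v^c$ for archimedean $v$, $R_v=\ell^{1/(\ell-1)}N_v^c$ for $v$ above $\ell\in\Sigma$, and $R_v=1$ otherwise. Finally, $\sum_{\ell\in\Sigma}\frac{\log\ell}{\ell-1}=O(\log(2+|\Sigma|))$ by Mertens' estimate.
\end{proof}

\subsection{Proof of Theorem \ref{formal}}
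We shall use three known theorems. In each of them $E$ is a number field.

\begin{enumerate}
\item[(A)] \cite[Theorem 8.1]{CC}; see also \cite[Theorem 2.9]{Bost}. If $\Psi\in1+XE[[X]]$ is integral at almost all places and $\Psi'/\Psi$ is algebraic over $E(X)$, then $\Psi$ is algebraic over $E(X)$. This is a form of Grothendieck's $p$-curvature conjecture in rank one.

\item[(B)] \cite[Corollary 1]{DZ}. Let $E^c=E\Qab$ and $Z\in E^c[x,Y]$, with $\deg_YZ\ge1$. If $Z(x^j,Y)$ is irreducible over $E^c$ for all $j\ge1$, then $Z(\zeta,Y)$ is irreducible over $E^c$ for all but finitely many roots of unity $\zeta$.

\item[(C)] \cite[Theorem 1.2, Lemma 2.4(b), Proposition 2.5]{CGZ}. Let $p$ be a prime, large in terms of $E$, and let $\eta$ have order $p$. Let $E'$ be generated over $E(\eta)$ by the $p$-th roots of all elements of $E$. Suppose that $\xi=\sum[x_i]$ lies in the Bloch group $\mathcal B(E)$, with $x_i\ne0,1$. If $\prod D_\eta(x_i^{1/p})$ is a $p$-th power in $E'$, then $\xi\in p\mathcal B(E)$.
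\end{enumerate}

Assume that $\Phi=\Phi_{1,\bs_0}=\Phi_{A,B}$ is D-algebraic. It lies in $K[[X]]$, and its constant term
\begin{equation}\label{const}
\Phi(0)=\gamma^{-1}z_1^{B_1}\cdots z_r^{B_r}
\end{equation}
is a unit away from $M$.

\medskip\noindent
\emph{Step 1: finding a regular solution.} Put $\rho_0=\theta\Phi/\Phi$. Choose a nonzero $P\in\Z[Y_0,\dots,Y_J]$ with $P[\rho_0]=0$, first with $J$ minimal and then with minimal degree in $Y_J$. Then $P'[\rho_0]\ne0$.

Apply Proposition \ref{glue} at one prime $\ell\nmid M$. The series $P'[\rho_0]$ is $\ell$-adically integral, so it has finitely many zeros in the open unit disc. Choose a root of unity $\zeta$ of $\ell$-power order $m$ such that $\zeta-1$ is not one of them. By \eqref{glue-eq}, $\Phi|_\zeta$ is a root of unity times $\Phi_{\zeta,\bs}$ for some conjugate $\bs$ of $\bs_0$. Hence $\Phi_{\zeta,\bs}(0)\ne0$, and
\[
\rho:=\theta\Phi_{\zeta,\bs}/\Phi_{\zeta,\bs}\in E[[X]],\qquad E=K(\zeta),
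\]
is a regular solution.

\medskip\noindent
\emph{Step 2: $\Phi$ is algebraic.} Proposition \ref{glue} applies to $\Phi_{\zeta,\bs}$ for all large $p$ and all embeddings. So $\Phi_{\zeta,\bs}$ and $\rho$ are integral at almost all places, and $\rho$ has finite size by Lemma \ref{ode}.

Let $p$ be large, fix an embedding, and let $\eta$ have order $p$. The series $\Phi_{\zeta,\bs}$ and $P'[\rho]$ are units of $W[[X]]$. By \eqref{glue-eq}, the series $\Phi^*=\Phi_{\zeta\eta,\sigma\bs}$ has nonzero constant term, and
\[
\rho|_\eta=\theta\Phi^*/\Phi^*\in E(\eta)[[X]]
\]
is again a regular solution. Its initial values are fixed polynomials in the first $J+2$ coefficients of $\Phi^*/\Phi^*(0)$. They have height $O(\log^2p)$ by Lemma \ref{height}.

Let $\Sigma$ consist of the primes dividing $mpM$ and the primes below a place at which $\Phi^*(0)^{mp}$ is not a unit. This number has degree $O(p)$ and height $p^{O(1)}$, so $|\Sigma|=p^{O(1)}$. Since $\Phi^*$ is D-algebraic, Proposition \ref{glue} applies to it at every place not above $\Sigma$, and shows that $\rho|_\eta$ is integral there. By Lemma \ref{ode}, $\rho|_\eta$ has size $O(\log^2p)$.

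Lemma \ref{criterion} now shows that $\rho$ is algebraic, and then $\Phi_{\zeta,\bs}$ is algebraic by (A). Re-expansion at $\zeta$ is injective, so $\Phi$ is algebraic as well. Let $Z\in K[q,Y]$ be irreducible with $Z(1+X,\Phi)=0$.

\medskip\noindent
\emph{Step 3: $\xi_A$ is torsion.} Let $p\nmid M$ exceed $\deg_YZ$, and let $\eta$ have order $p$. The $p$-adic unit $a=\Phi|_\eta(0)$ is a root of the nonzero polynomial $Z(\eta,Y)$. By \eqref{glue-eq} we have $a^p\in K(\eta)$, so $a$ has degree $1$ or $p$ over $K(\eta)$. Therefore
\begin{equation}\label{value}
a\in K(\eta)^\times\quad\text{and}\quad\Phi_{\eta,\sigma\bs_0}(0)\in K(\eta)^\times.
\end{equation}

Now take $p$ completely split in $K$, so that $\sigma\bs_0=\bs_0$. All factors of $\Phi_{\eta,\bs_0}(0)$ in \eqref{Phi}, apart from $\prod D_\eta(y_i)^{1/p}$, lie in the field $K'$ of (C). By \eqref{value}, $\prod D_\eta(y_i)$ is a $p$-th power in $K'$. Here $y_i^p=1-z_i$, and $\xi'=\sum[1-z_i]$ lies in $\mathcal B(K)$ because $A$ is symmetric. By (C), $\xi'$ is divisible by infinitely many primes. The group $\mathcal B(K)$ is finitely generated (see \cite[\S1.2]{CGZ}), so $\xi'$ is torsion. Since $[z]+[1-z]$ is always torsion, so is $\xi_A$.

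\medskip\noindent
\emph{Step 4: $\Phi$ is rational.} The number of irreducible factors of $Z(x^N,Y)$ over $K^c$ is at most $\deg_YZ$. Choose $N$ to maximize it. Then every factor satisfies the hypothesis of (B). By \eqref{value}, one factor has a root $Y\in K^c$ for infinitely many roots of unity $x$. By (B), that factor is linear in $Y$.

Thus $Z$ has a root in $K^c(q^{1/N})$. This field is normal over $K(q)$, so it contains all the roots. Hence $\Phi=R(x)$, where $x=(1+X)^{1/N}=e^{-\ep/N}$ and $R$ is rational. As $\Phi\in K[[x-1]]$, we have $R\in K(x)$.

\medskip\noindent
\emph{Step 5: the coefficients are cyclotomic.} For $\sigma\in\Gal(K/\Q)$ we have $\Phi_{1,\sigma\bs_0}=(\sigma R)(x)$. Fix a conjugacy class of $\Gal(K/\Q)$. By Chebotarev's theorem it is the Frobenius class of a prime $p\nmid MN$. Fix $\eta\in\Qb$ of order $p$, and let $\eta^{1/N}$ be its $N$-th root of order $p$.

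Each $\sigma$ in the class is the Frobenius of some embedding $\Qb\subset\C_p$. Proposition \ref{glue}, for this embedding and the point $\sigma^{-1}\bs_0$, gives
\[
(\sigma^{-1}R)(\eta^{1/N}x)^p=(\Phi_{\eta,\bs_0})^p\quad\text{in }\Qb[[X]].
\]
The right side does not depend on $\sigma$, and $K$ contains no nontrivial $p$-th root of unity. So $\sigma^{-1}R$ depends only on the conjugacy class of $\sigma$. In particular $\sigma_1\sigma_2R=\sigma_2\sigma_1R$ for all $\sigma_1,\sigma_2\in\Gal(K/\Q)$, and the commutator subgroup fixes $R$. The Kronecker--Weber theorem gives $R\in\Qab(x)$. \qed

\subsection{Proof of Theorem \ref{main}}
If $f_{A,B,C}$ is D-algebraic, then so is $f=f_{A,B,0}$. Let $P[f]=0$ with $P\ne0$, and let $P_0$ be the homogeneous part of $P$ of highest degree. By Lemma \ref{lem-exp}(3), the expansion \eqref{asymp} holds in a sector, so it may be differentiated term by term. As $\Lambda>0$, the parts of lower degree are exponentially smaller than $e^{(\deg P)\Lambda/\ep}$. It follows that $P_0[e^{\Lambda/\ep}\Phi_{A,B}]=0$ formally. The factor $e^{\Lambda/\ep}$ is D-algebraic, and hence so is $\Phi_{A,B}$. Theorem \ref{formal} gives both assertions. \qed

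\section{General conjecture and concluding remarks}\label{sec-general}

\subsection{Differential transcendence of some Nahm sums}
Let $\mathcal D$ be the Bloch--Wigner dilogarithm \cite{Zagier}. It is continuous and bounded on $\C$, vanishes exactly on $\mathbb R$, and equals $\sum_{k\ge1}\mathrm{Im}(x^k)/k^2$ for $|x|=1$. If $\xi_A$ is torsion, then $\sum_i\mathcal D(x_i)=0$ for every Galois conjugate $x$ of $z$.

\begin{proof}[Proof of Corollary \ref{large}]
By Theorem \ref{main}, it suffices to rule out a sequence of $r\times r$ matrices $A$ with $\xi_A$ torsion and $A^{-1}\to0$. From \eqref{nahm-eq} we get the height inequalities
\[
h(z_i)\le\sum_j|(A^{-1})_{ij}|\,\big(h(z_j)+\log2\big).
\]
So the heights of the solutions $z$ tend to $0$ along such a sequence.

Let $\mathbb T\subset\mathbb G_m^r$ be a subtorus of least dimension which contains $z$ for infinitely many terms, and keep only those terms. A positive real point of an algebraic subgroup lies in its identity component. Hence every proper algebraic subgroup of $\mathbb T$ contains only finitely many terms. Bilu's theorem \cite{Bilu} says that, for such a sequence with heights tending to $0$, the Galois orbits become equidistributed in the maximal compact subgroup of $\mathbb T$.

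Let $\chi_i$ be the $i$-th coordinate, viewed as a character of $\mathbb T$. We conclude that $\sum_{i,k}(\chi_i^k-\chi_i^{-k})/k^2$ vanishes on the compact subgroup. But $0<z_i<1$ for all $i$, so $\chi_1\ne\chi_i^{-k}$ for all $i$ and all $k\ge1$. The Fourier coefficient of $\chi_1$ is therefore positive, a contradiction.
\end{proof}

When $\xi_A$ is torsion, part (2) of Theorem \ref{main} still restricts $B$. By \eqref{const}, if $f_{A,0,0}$ and $f_{A,B,0}$ are both D-algebraic, then
\begin{equation}\label{abelian}
z_1^{B_1}\cdots z_r^{B_r}\in\Qab.
\end{equation}
To apply this, let $\varpi=(1+\sqrt5)/2$ and $a,b\in\Q$. Then
\begin{equation}\label{golden}
2^a\varpi^b\in\Qab\quad\Longrightarrow\quad2a\in\Z\ \text{ and }\ b\in\Z.
\end{equation}
Indeed, such a number is totally real, so its conjugates over $\Q(\sqrt5)$ differ from it only by sign. Its square is thus a totally positive element of $\Q(\sqrt5)$. In that field $2$ is prime and $\varpi$ is a fundamental unit of norm $-1$, which gives \eqref{golden}.

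\begin{prop}
Let $T_3=\left(\begin{smallmatrix}2&-1&0\\-1&2&-1\\0&-1&1\end{smallmatrix}\right)$. The tadpole sum $f_{T_3,B,C}$ is differentially transcendental unless $2B_3$ and $2B_1+3B_2$ are both integers.
\end{prop}

\begin{proof}
Here $z=(\varpi^{-2},\varpi^{-3},\frac12\varpi^{-2})$, and $f_{T_3,0,-7/80}$ is modular \cite{MW}. Now use \eqref{abelian} and \eqref{golden}.
\end{proof}

\begin{rem}\label{rank-one}
In rank one these conditions are sharp. Suppose that $f_{A,B,C}$ is D-algebraic and $A\ne1$. Then $z$ is totally real by Theorem \ref{main}(1), and $z$ and $1-z$ are units by \eqref{nahm-eq}. The equation $|1-x|=|x|^A$ has only two real roots. So $z$ is quadratic, and its minimal polynomial takes values $\pm1$ at $0$ and $1$. This leaves $z=\varpi^{-1}$ with $A=2$, and $z=\varpi^{-2}$ with $A=\frac12$. For $A=1$ we have $z=\frac12$. In all three cases the sum with $B=0$ is modular for a suitable $C$ \cite{Zagier}. By \eqref{abelian} and \eqref{golden}, either $A=2$ and $B\in\Z$, or $A\in\{\frac12,1\}$ and $2B\in\Z$.

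Conversely, the recurrence $f_{A,B,0}-f_{A,B+1,0}=q^{A/2+B}f_{A,B+A,0}$ expresses each of these sums through Zagier's modular ones, with coefficients rational in a root of $q$. So they are all D-algebraic.
\end{rem}

\subsection{General conjecture}
Theorem \ref{main} gives necessary conditions, and we do not claim a converse in higher rank. The series $\Phi_{A,B}$ records only the dominant exponential in \eqref{asymp}, and our method says nothing about exponentially smaller terms. We expect that a differential equation makes those terms equally rigid.

\begin{conj}
A Nahm sum is D-algebraic if and only if it is a finite sum $\sum_jR_j(q^{1/N})g_j(\tau)$, where the $R_j$ are rational functions and the $g_j$ are weakly holomorphic quasimodular forms of integral or half-integral weight on congruence subgroups.
\end{conj}

The ``if'' part is clear, and Remark \ref{rank-one} proves the conjecture in rank one. By Theorem \ref{main}, it holds in every rank when $\xi_A$ is not torsion, since both conditions then fail.

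\end{document}
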